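\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand\Cx{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bD{\mathbb{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cU{\mathcal{U}}
\newcommand\cM{\mathcal{M}}
\newcommand\oR{\mathbf{R}}
\newcommand\oM{\mathbf{M}}
\newcommand\dR{\mathrm{dR}}
\newcommand\Dol{\mathrm{Dol}}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\pd{\partial}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dft}{def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
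\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We extend the non-abelian Hodge correspondence on a compact K\"ahler manifold to coefficients in any unital $C^*$-algebra with a tracial state. Every flat bundle has an essentially unique pluriharmonic model with $L^2$ coefficients, as does every Higgs bundle with vanishing second Chern character and Donaldson functional bounded below. This gives a homeomorphism between de Rham and Dolbeault moduli spaces. Minimising metrics converge, up to scale, to a possibly unbounded metric precisely when the bundle is stable, while semistability is equivalent to approximate flatness. Examples show that neither the trace nor the $L^2$-completion can be dispensed with.
\end{abstract}

\title{Non-abelian Hodge theory over tracial $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
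\maketitle

\section*{Introduction}

On a compact K\"ahler manifold $X$, the theorems of Hitchin, Donaldson, Corlette and Simpson \cite{Hit,Don2,Cor,Sim1,Sim2} match semisimple local systems with polystable Higgs bundles having vanishing Chern classes, by giving both a pluriharmonic metric. For $X$ projective, Simpson showed in \cite[Theorem 7.18]{Sim3} that the resulting bijection of coarse moduli spaces is a homeomorphism.

In \cite{Pri}, Pridham allowed the coefficients to lie in a $C^*$-algebra $B$, and classified pluriharmonic bundles by a pro-$C^*$-algebra $E^J_{X,x}$. His comparisons with the de Rham and Dolbeault functors \cite[Theorems 3.6 and 3.23, Corollaries 3.11 and 3.27]{Pri} concern polynormal algebras, whose irreducible representations have bounded finite dimension. In \cite[Remark 3.12]{Pri} he asked whether Simpson's theorem extends to more general $B$, pointed to its reliance on compactness of the unitary group, and suggested looking for asymptotic solutions instead.

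We show that the theorem extends to every unital $C^*$-algebra with a tracial state $\tau$, once connections are completed in the $L^2$ norm of $\tau$. Besides polynormal algebras, this covers $\mathrm{II}_1$ factors, reduced $C^*$-algebras of discrete groups and non-commutative tori, which need have no finite-dimensional representations at all. Our main result, Theorem \ref{mainthm}, gives homeomorphisms
\[
 \oR^{\dR}/\!/\cG\;\cong\;\oM^J\;\cong\;\oR^{\Dol}/\!/\cG
\]
between coarse moduli spaces of flat, pluriharmonic and Higgs bundles. Every representation $\pi_1(X,x)\to B^{\times}$ defines a point on the left, with no semisimplicity hypothesis. On the right, we require Donaldson's functional to be bounded below.

What replaces compactness is an exact parallelogram law for Donaldson's functional. It forces minimising sequences to be Cauchy modulo unitary gauge transformations, with constants independent of $B$, and it treats flat and Higgs bundles simultaneously.

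One would have preferred an equivalence of semisimple and polystable objects with bounded coefficients, for all $B$. We show that this is impossible. Without a trace, one flat bundle can underlie two different pluriharmonic bundles, contrary to \cite[Proposition 3.1]{Pri}. With a trace, a bounded flat bundle can correspond to an unbounded Higgs field, and there need be no asymptotic solutions in operator norm. Even in rank $2$, \cite[Theorem 3.6 and Corollary 3.11]{Pri} fail as stated, because they impose no bound on the harmonic metrics.

The variational framework is that of Kempf--Ness \cite{KN}, Donaldson \cite{Don1} and Simpson \cite{Sim1}. Using convexity in place of compactness is an idea of Korevaar and Schoen \cite{KS}, who obtained equivariant harmonic maps into limits of non-positively curved spaces; the positive cone of a tracial algebra is non-positively curved by \cite{AL}. Theirs is the closest precedent for our de Rham existence result, but it involves no Higgs bundles. Operator-valued metrics on Riemann surfaces were studied by Lempert and Wu \cite{Lem,Wu}, particular Hermitian--Einstein Hilbert bundles on curves by Liu and Ma \cite{LM}, and families of finite rank by Azam and Rayan \cite{AR}.

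The paper is organised as follows. In \S\ref{connsn}, we solve a perturbed form of the harmonic equation over an arbitrary $C^*$-algebra (Proposition \ref{perturb}). The trace enters in \S\ref{tracesn}, where we prove the parallelogram law (Proposition \ref{parallelogram}).

The main theorem is proved in \S\ref{mainsn}. Proposition \ref{lipschitz} then gives a Lipschitz estimate independent of $B$, and Proposition \ref{indep} shows that on smooth objects the correspondence does not depend on the K\"ahler metric.

In \S\ref{stabsn}, we define stability by means of approximate subobjects. Semistability is equivalent to approximate flatness (Theorem \ref{ssthm}). Stability is preserved by the correspondence, and characterises convergence of the metrics themselves (Theorem \ref{stthm}). Corollary \ref{corlette} is the resulting form of Corlette's theorem. The counterexamples are in \S\ref{exsn}.

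\subsection*{Notation}
Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$ and volume $1$, and $B$ is a unital complex $C^*$-algebra. Smoothness refers to the norm topology, and $\|\cdot\|_\infty$ is the supremum over $X$ of the $C^*$-norm. We write $\re b=(b+b^*)/2$.

\section{Connections with coefficients in a $C^*$-algebra}\label{connsn}

\subsection{The two gauge actions}

Fix a smooth principal $U(B)$-bundle $P$ on $X$, and let $A^p$ be the space of smooth $p$-forms with values in $P\times_{U(B)}B$. Write $S$, $\cU$ and $\cG$ for the self-adjoint, unitary and invertible elements of $A^0$. Every $g\in\cG$ is uniquely $ue^s$ with $u\in\cU$ and $s=\log|g|\in S$.

By a connection we mean a connection $D$ on the associated $B^{\times}$-bundle. Every representation $\pi_1(X,x)\to B^{\times}$ is the monodromy of a flat connection for some $P$. We have $D=d^++\vartheta$, with $d^+$ unitary and $\vartheta$ self-adjoint. Decomposing into types, write
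\[
 d^+=\pd+\bar\pd,\qquad \vartheta=\theta+\bar\theta,\qquad D''=\bar\pd+\theta .
\]
The operators $D$ and $D''$ determine each other, and we regard them as two descriptions of one object. It is \emph{pluriharmonic} if $D^2=0$ and $(D'')^2=0$, which agrees with \cite[\S2.3]{Pri}.

\begin{definition}
We treat two cases in parallel, setting
\begin{align*}
 \bD&=D, & \mu(\bD)&=-2(d^+)^*\vartheta &&\text{(the de Rham case)},\\
 \bD&=D'', & \mu(\bD)&=i\Lambda\bigl((d^+)^2+[\theta,\bar\theta]\bigr) &&\text{(the Dolbeault case)}.
\end{align*}
Call $\bD$ \emph{integrable} if $\bD^2=0$, so that it defines a flat bundle or a Higgs bundle respectively. In either case the operators $\bD$ form an affine space under $A^1$, each induces a derivation $A^0\to A^1$, and $\cG$ acts by
\[
 g\cdot\bD=g\circ\bD\circ g^{-1}=\bD-(\bD g)g^{-1}.
\]
\end{definition}

The two actions agree on $\cU$, and $\mu$ is $\cU$-equivariant. Let $\bD^*\colon A^1\to A^0$ be the formal adjoint. Thus $\bD^*b=(d^+)^*b+\sum_a[\vartheta_a,b_a]$ in the de Rham case, and $\bD^*b=\bar\pd^*b^{0,1}+\sum_j[\theta_j^*,b^{1,0}_j]$ in the Dolbeault case. Here $a$ and $j$ index components in a real orthonormal coframe and a unitary coframe respectively.

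\begin{lemma}\label{expand}
For $b\in A^1$ we have
\begin{equation}\label{mueq}
 \mu(\bD+b)=\mu(\bD)-2\re\bD^*b+\sum_j[b_j,b_j^*].
\end{equation}
For $\xi\in S$, the derivative of $\mu(e^{t\xi}\cdot\bD)$ at $t=0$ is
\[
 \Delta_{\bD}\xi:=2\re\bD^*\bD\xi=c\Bigl((d^+)^*d^+\xi+\sum_a[\vartheta_a,[\vartheta_a,\xi]]\Bigr),
\]
where $c=2$ in the de Rham case and $c=1$ in the Dolbeault case.
\end{lemma}
\begin{proof}
The first formula is a direct expansion, using $\bar\pd^*=-i[\Lambda,\pd]$ in the Dolbeault case. For the second, take $b=-t\bD\xi+O(t^2)$. In the de Rham case, the terms of $\bD^*\bD\xi$ linear in $\vartheta$ are anti-self-adjoint. In the Dolbeault case, use $(\bar\pd^*\bar\pd\xi)^*=\pd^*\pd\xi$ and $[\theta_j^*,[\theta_j,\xi]]^*=[\theta_j,[\theta_j^*,\xi]]$.
\end{proof}

\begin{lemma}[Maximum principle]\label{maxp}
Let $\xi$ be a self-adjoint section of class $C^2$, and $m$ the maximum of its spectrum over all fibres. There is a state $\varphi$ on some fibre with $\varphi(\xi b)=\varphi(b\xi)=m\varphi(b)$ for all $b$, and $\varphi(\Delta_{\bD}\xi)\ge0$ for all $\bD$.
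\end{lemma}
\begin{proof}
Choose a point $y$ and a state $\varphi$ at $y$ with $\varphi(\xi)=m$. As $m-\xi\ge0$, the first assertion is the Cauchy--Schwarz inequality. Extend $\varphi$ by radial parallel transport for $d^+$. The function $\varphi(\xi)$ then has a maximum at $y$, so $\varphi((d^+)^*d^+\xi)\ge0$ there. Finally,
$\varphi([\vartheta_a,[\vartheta_a,\xi]])=2\varphi(\vartheta_a(m-\xi)\vartheta_a)\ge0$.
\end{proof}

\subsection{The perturbed equation}

For $f=0$, the next equation is that of Uhlenbeck and Yau \cite{UY}. We do not assume that $\bD$ is integrable.

\begin{proposition}\label{perturb}
For any smooth $\bD$, any $f\in S$ and any $\lambda>0$, there exists $s\in S$ with
\[
 \mu(e^s\cdot\bD)+\lambda s=\re(e^sfe^{-s}),\qquad \lambda\|s\|_\infty\le\|\mu(\bD)-f\|_\infty .
\]
\end{proposition}
\begin{proof}
For $t\in[0,1]$, set $f_t=tf+(1-t)\mu(\bD)$ and
\[
 \nu_t(g)=\mu(g\cdot\bD)+\tfrac{\lambda}{2}\log(gg^*)-\re(gf_tg^{-1}).
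\]
Then $\nu_0(1)=0$, and $\nu_t(ug)=u\nu_t(g)u^{-1}$ for unitary $u$. We solve $\nu_t(g)=0$ for positive $g$ of class $C^{2,\alpha}$ by the continuity method. Interior estimates for the scalar Laplacian hold for $B$-valued functions, as we see by applying linear functionals (compare \cite{Wu}).

\emph{A priori bound.} Let $e^s$ be a solution, and take $m,\varphi$ from Lemma \ref{maxp} for $\xi=s$. Since
\[
 \mu(e^s\cdot\bD)=\mu(\bD)+\int_0^1\Delta_{e^{rs}\cdot\bD}s\,dr,
\]
applying $\varphi$ to the equation gives $\lambda m\le\varphi(f_t-\mu(\bD))$. The bottom of the spectrum is treated in the same way, so $\lambda\|s\|_\infty\le\|\mu(\bD)-f\|_\infty$.

\emph{Regularity.} For $g$ positive, the map $w\mapsto\re(wg^{-1})$ on self-adjoint elements has inverse $v\mapsto2\int_0^\infty e^{-rg^{-1}}ve^{-rg^{-1}}dr$. By \eqref{mueq}, in a local trivialisation the equation therefore takes the form
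\begin{equation}\label{semilinear}
 d^*dg=\Phi(t,y,g,dg),
\end{equation}
with $\Phi$ smooth, and of degree at most $2$ in $dg$. Schauder estimates show that solutions are smooth.

\emph{Openness.} At a solution $g$, the derivative of $\nu_t$ in the direction $\dot g$ is $L\xi$, where $\xi=\re(\dot gg^{-1})$, $k=g^2$, and
\[
 L\xi=\Delta_{g\cdot\bD}\xi-\re[\xi,gf_tg^{-1}]+\frac\lambda2\int_0^\infty(k+r)^{-1}(\xi k+k\xi)(k+r)^{-1}dr .
\]
Take $m,\varphi$ from Lemma \ref{maxp}, and put $\zeta=m-\xi\ge0$. The integrand is
\[
 2mk(k+r)^{-2}-(k+r)^{-1}\zeta-\zeta(k+r)^{-1}+2r(k+r)^{-1}\zeta(k+r)^{-1},
\]
and $\varphi$ kills the two middle terms. Hence $\varphi(L\xi)\ge\lambda m$. Applying this to $\pm\xi$ gives $\lambda\|\xi\|_\infty\le\|L\xi\|_\infty$.

For $K\ge\lambda$, the same bound holds for all convex combinations of $L$ and $(d^+)^*d^++K$. These have scalar principal part, so they are uniformly bounded below as maps $C^{2,\alpha}\to C^\alpha$. For large $K$ the operator $(d^+)^*d^++K$ is surjective, since patching the scalar resolvent over local trivialisations gives a parametrix with error $O(K^{-1/2})$. Thus $L$ is invertible, and the implicit function theorem applies.

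\emph{Closedness.} Let $g_t$ be a $C^1$ path of solutions on $[0,t_0)$. The two bounds just obtained show that $\|\dot g_t\|_\infty$ is bounded. So $g_t$ converges uniformly as $t\to t_0$, and the $g_t$ have a common modulus of continuity $\varpi$. Let $T=\sup|dg_t|$, computed in a finite atlas. The interior gradient estimate for \eqref{semilinear} on small balls of radius $r$ gives
\[
 T\le C\bigl(r^{-1}\varpi(r)+r(1+T^2)\bigr).
\]
Taking $r=1/(4CT)$ shows that $T$ cannot be large. Now \eqref{semilinear} bounds $g_t$ in $C^{1,\alpha}$, and hence in every $C^k$. Thus $g_t$ converges smoothly to a solution at $t_0$, and the path extends to $t=1$.
\end{proof}

\section{Traces and Donaldson's functional}\label{tracesn}

From now on, fix a tracial state $\tau$ on $B$. Write $\tr f=\int_X\tau(f)$ for $f\in A^0$. On forms, write $\ip ab=\int_X\sum_j\tau(a_j^*b_j)$, with associated seminorm $\|\cdot\|$. If $n\ge2$, we assume that
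\begin{equation}\label{ch2}
 \int_X\tau(D^2\wedge D^2)\wedge\omega^{n-2}=0 .
\end{equation}
By the usual transgression formula the integral is independent of $D$, so the assumption holds whenever there is a flat connection.

\subsection{Curvature}

For smooth $D$, set $\kappa(\bD)=\|D^2\|+\|(D'')^2\|$. The following is the argument of \cite[\S1]{Sim2}, with the error terms retained.

\begin{lemma}\label{curvature}
There is a constant $C$ depending only on $n$ such that, in both cases,
\[
 C^{-1}\|\mu(\bD)\|\le\kappa(\bD)\le C\bigl(\|\bD^2\|+\|\mu(\bD)\|\bigr).
\]
\end{lemma}
\begin{proof}
Write $D^2=F+H$, where $F=(d^+)^2+\vartheta\wedge\vartheta$ is anti-self-adjoint and $H=d^+\vartheta$ is self-adjoint. Let $\perp$ denote the part of type $(2,0)+(0,2)$. By the Hodge--Riemann relations, the real part of \eqref{ch2} says that
\begin{equation}\label{HR}
 \|H^\perp\|^2+\|F^{1,1}\|^2+\|\Lambda H\|^2=\|H^{1,1}\|^2+\|F^\perp\|^2+\|\Lambda F\|^2 .
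\end{equation}
This also holds, trivially, for $n=1$.

The components of $(D'')^2$ are $\bar\pd^2$, $\bar\pd\theta$ and $\theta\wedge\theta$, and they control $H^{1,1}$ and $F^\perp$. In the Dolbeault case $\mu=i\Lambda F$, so \eqref{HR} gives the result.

In the de Rham case, apply \eqref{HR} to $\hat D=d^++i\theta-i\bar\theta$. Here $\|\hat H^\perp\|=\|H^\perp\|$ and $\hat F^{1,1}=F^{1,1}$, while the K\"ahler identities give
\[
 \Lambda\hat H=i\Lambda(\bar\pd\theta-\pd\bar\theta)=-\mu/2 .
\]
This proves the lower bound, and shows that $D^2$ and $\mu$ control $\hat H^{1,1}$ and $\hat F^\perp$. It remains to note that $2\bar\pd^2=(F+\hat F)^{0,2}$, that $2\theta\wedge\theta=(F-\hat F)^{2,0}$, and that $2\bar\pd\theta=(H-i\hat H)^{1,1}$.
\end{proof}

\subsection{$L^2$-connections}

\begin{definition}
An \emph{$L^2$-connection} is a point of the separated completion of the space of connections for $\|\cdot\|$. Since $\|D_1-D_2\|^2=2\|D_1''-D_2''\|^2$, the completion is the same in both cases. Both actions of $\cG$ extend to it, and we set
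\[
 \dist(\bD_1,\bD_2)=\inf_{u\in\cU}\|u\cdot\bD_1-\bD_2\| .
\]
\end{definition}

As $\cU$ acts isometrically on a complete space, the pseudometric $\dist$ is complete.

For $s\in S$, left and right multiplication by $s$ are commuting bounded self-adjoint operators $s_l,s_r$ on $L^2$ forms. We write $\sigma=s_l-s_r$. For a smooth real function $\phi$, the Fourier inversion formula shows that $\phi(s)\in S$ and that
\begin{equation}\label{chain}
 \bD\phi(s)=\frac{\phi(s_l)-\phi(s_r)}{s_l-s_r}\,\bD s .
\end{equation}
Pairing \eqref{mueq} with $s$ gives
\begin{equation}\label{weakmu}
 \ip{\mu(\bD+b)}s=\ip{\mu(\bD)}s-2\re\ip b{\bD s}+\ip b{\sigma b},
\end{equation}
which defines $\ip{\mu(\bD)}s$ for $L^2$-connections, by continuity. For $\bD_t=e^{ts}\cdot\bD$ we then have
\begin{equation}\label{geodesic}
 -\frac{d}{dt}\bD_t=\bD_ts=e^{t\sigma}\bD s,\qquad \frac d{dt}\ip{\mu(\bD_t)}s=2\|e^{t\sigma}\bD s\|^2 .
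\end{equation}

\begin{definition}
Set $\Psi(\sigma)=\frac12(e^{2\sigma}-1-2\sigma)$ and $Q(s)=\ip{\sigma^{-2}\Psi(\sigma)\bD s}{\bD s}\ge0$. \emph{Donaldson's functional} is
\[
 \cM_{\bD}(ue^s)=\int_0^1\ip{\mu(e^{ts}\cdot\bD)}s\,dt=\ip{\mu(\bD)}s+Q(s).
\]
The \emph{excess} of $\bD$ is $\eps(\bD)=-\inf_{g\in\cG}\cM_{\bD}(g)\in[0,\infty]$. When it is finite, we call a sequence $g_k$ \emph{minimising} if $\cM_{\bD}(g_k)\to-\eps(\bD)$.
\end{definition}

Note that $\cM_{\bD}(g)$ is continuous in $\bD$, that $\cM_{\bD}(e^{ts})$ is convex in $t$, and that $\eps(\bD)=0$ if and only if $\mu(\bD)=0$. In the de Rham case, $\cM_{D}(g)$ is the change in the energy $\|\vartheta\|^2$ on passing from $D$ to $g\cdot D$. The excess is then always finite.

\begin{lemma}\label{cocycle}
We have $\cM_{\bD}(g'g)=\cM_{\bD}(g)+\cM_{g\cdot\bD}(g')$, and hence $\eps(g\cdot\bD)=\eps(\bD)+\cM_{\bD}(g)$.
\end{lemma}
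\begin{proof}
We may assume that $\bD$ is smooth. The $1$-form $\ip{\mu(g\cdot\bD)}{\re(dg\,g^{-1})}$ on $\cG$ descends to $\cU\backslash\cG\cong S$. It suffices to show that it is closed, since $\cM_{\bD}$ is then its primitive, and the form for $g\cdot\bD$ is a right translate of it.

In a two-parameter family, write $(\pd_ig)g^{-1}=\xi_i+\eta_i$ with $\xi_i^*=\xi_i$ and $\eta_i^*=-\eta_i$. Then
\[
 \pd_i\mu=\Delta_{g\cdot\bD}\xi_i+[\eta_i,\mu],\qquad \pd_1\xi_2-\pd_2\xi_1=[\xi_1,\eta_2]+[\eta_1,\xi_2].
\]
As $\Delta_{g\cdot\bD}$ is symmetric and $\tau$ is a trace, these give $\pd_1\ip\mu{\xi_2}=\pd_2\ip\mu{\xi_1}$.
\end{proof}

The last two inequalities below express the non-positive curvature of the positive cone.

\begin{lemma}\label{convex}
If $e^{s'}=ue^\xi e^s$ with $s,s',\xi\in S$ and $u\in\cU$, then
\begin{gather*}
 \cM_{\bD}(e^{s'})\ge\cM_{\bD}(e^s)+\ip{\mu(e^s\cdot\bD)}\xi,\\
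 \|\xi\|\le\|s\|+\|s'\|,\qquad 2\ip s\xi\le\|s'\|^2-\|s\|^2 .
\end{gather*}
\end{lemma}
\begin{proof}
The first follows from Lemma \ref{cocycle} and $Q\ge0$. Define $\xi_t$ by $e^{2\xi_t}=e^{-ts}e^{2s'}e^{-ts}$, so $\xi_0=s'$ and $\xi_1=\xi$. Differentiating gives $\dot\xi_t=-(\sigma_t\coth\sigma_t)s$, where $\sigma_t=[\xi_t,-]$. Thus $\ip{\xi_t}{\dot\xi_t}=-\ip{\xi_t}s$, which gives the second inequality. Also $\ip s{\dot\xi_t}\le-\|s\|^2$, so $\ip s\xi\le\ip s{s'}-\|s\|^2$, which gives the third.
\end{proof}

\subsection{The parallelogram law}

\begin{proposition}\label{parallelogram}
For any $L^2$-connection $\bD$ of finite excess and any $s\in S$,
\[
 \|e^s\cdot\bD-\bD\|^2=2\eps(\bD)+2\eps(e^s\cdot\bD)-4\eps(e^{s/2}\cdot\bD).
\]
\end{proposition}
\begin{proof}
By \eqref{geodesic}, we have $e^s\cdot\bD-\bD=-\sigma^{-1}(e^\sigma-1)\bD s$. By Lemma \ref{cocycle}, the right-hand side is $2\cM_{\bD}(e^s)-4\cM_{\bD}(e^{s/2})$. The terms involving $\mu$ cancel, and $2\Psi(\sigma)-4\Psi(\sigma/2)=(e^\sigma-1)^2$.
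\end{proof}

\begin{corollary}\label{model}
If $\eps(\bD)<\infty$, there is an $L^2$-connection $\bD^\natural$ with $\dist(g_k\cdot\bD,\bD^\natural)\to0$ for every minimising sequence $g_k$. Up to distance $0$, it is unique and depends only on the orbit of $\bD$. Moreover $\dist(\bD,\bD^\natural)^2\le2\eps(\bD)$.
\end{corollary}
\begin{proof}
Taking the polar decomposition of $g'g^{-1}$, Proposition \ref{parallelogram} gives
\[
 \dist(g\cdot\bD,g'\cdot\bD)^2\le2\eps(g\cdot\bD)+2\eps(g'\cdot\bD).
\]
A sequence is minimising exactly when $\eps(g_k\cdot\bD)\to0$, so everything follows by completeness.
\end{proof}

We call $\bD^\natural$ the \emph{model} of $\bD$.

\section{The tracial non-abelian Hodge theorem}\label{mainsn}

\subsection{Moduli spaces}

\begin{definition}
Let $\oR^J$ be the set of \emph{pluriharmonic $L^2$-connections}, meaning limits of smooth connections $\bD_k$ with $\kappa(\bD_k)\to0$. Let $\oM^J$ be the complete metric space obtained from $(\oR^J,\dist)$ by identifying points at distance $0$.
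\end{definition}

Elements of $\oR^J$ satisfy $D^2=0$ and $(D'')^2=0$ in the sense of distributions. The next definition is modelled on the admissible metrics of Bando and Siu \cite{BS}.

\begin{definition}
An $L^2$-connection $\bD$ is \emph{admissible} if some $g\cdot\bD$ is a limit of smooth $\bD_k$ for which there are $f_k\in S$ with
\[
 \|\bD_k^2\|\to0,\qquad\|f_k\|\to0,\qquad\sup_k\|\mu(\bD_k)-f_k\|_\infty<\infty .
\]
Let $\oR^{\dR}$ and $\oR^{\Dol}$ be the sets of admissible $\bD$ of finite excess in the two cases, topologised by the metric $\|\bD_1-\bD_2\|+|\eps(\bD_1)-\eps(\bD_2)|$. Write $/\!/$ for the largest Hausdorff quotient of an orbit space.
\end{definition}

Thus $\oR^{\dR}$ contains all smooth flat connections, and $\oR^{\Dol}$ contains all smooth Higgs bundles with Donaldson functional bounded below. The group $\cG$ acts on each by homeomorphisms. By Lemma \ref{curvature}, both contain $\oR^J$, on which the excess vanishes.

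\begin{proposition}\label{pluri}
If $\bD$ is admissible and of finite excess, then $\bD^\natural\in\oR^J$.
\end{proposition}
\begin{proof}
After a gauge transformation, we may assume that $\bD_k\to\bD$, with $f_k$ as above and $\|\mu(\bD_k)-f_k\|_\infty\le R$. Fix $\lambda>0$. Let $s_k$ be given by Proposition \ref{perturb} for $(\bD_k,f_k)$, and put $\tilde\bD_k=e^{s_k}\cdot\bD_k$. Since $\|s_k\|_\infty\le R/\lambda$, we have
\begin{equation}\label{three}
 \|\tilde\bD_k-e^{s_k}\cdot\bD\|\to0,\qquad\|\tilde\bD_k^2\|\to0,\qquad\|\mu(\tilde\bD_k)+\lambda s_k\|\to0 .
\end{equation}

Pairing the perturbed equation with $s_k$, and using \eqref{geodesic}, gives
\[
 2\int_0^1\|e^{t\sigma}\bD_ks_k\|^2dt+\lambda\|s_k\|^2=\ip{f_k-\mu(\bD_k)}{s_k}\le R^2/\lambda ,
\]
so $\|\bD_ks_k\|$ is bounded. By \eqref{weakmu} and the formula for $Q$, it follows that $\cM_{\bD_k}(e^{s_k})-\cM_{\bD}(e^{s_k})\to0$.

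For fixed $s'\in S$, Lemma \ref{convex} and \eqref{three} give
\[
 \cM_{\bD_k}(e^{s_k})+\tfrac\lambda2\|s_k\|^2\le\cM_{\bD_k}(e^{s'})+\tfrac\lambda2\|s'\|^2+o(1).
\]
We may replace $\bD_k$ with $\bD$ on both sides. Adding $\eps(\bD)$, we obtain
\begin{equation}\label{variational}
 \limsup_k\Bigl(\eps(e^{s_k}\cdot\bD)+\tfrac\lambda2\|s_k\|^2\Bigr)\le\delta(\lambda):=\inf_{s'\in S}\Bigl(\eps(e^{s'}\cdot\bD)+\tfrac\lambda2\|s'\|^2\Bigr).
\end{equation}
Here $\delta(\lambda)\le\eps(\bD)$, and $\delta(\lambda)\to0$ as $\lambda\to0$. Lemma \ref{curvature} and \eqref{three} now give
\begin{equation}\label{rate}
 \limsup_k\kappa(\tilde\bD_k)^2\le2C^2\lambda\delta(\lambda).
\end{equation}

Letting $\lambda\to0$ and choosing $k$ large for each $\lambda$, we find a minimising sequence $g_j$ and smooth $\tilde\bD_j$ with $\|\tilde\bD_j-g_j\cdot\bD\|\to0$ and $\kappa(\tilde\bD_j)\to0$. By Corollary \ref{model}, suitable unitary transforms of the $\tilde\bD_j$ converge to $\bD^\natural$, and $\kappa$ is $\cU$-invariant.
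\end{proof}

\begin{theorem}\label{mainthm}
Let $X$ be a compact connected K\"ahler manifold, $B$ a unital $C^*$-algebra with a tracial state, and $P$ a $U(B)$-bundle satisfying \eqref{ch2}. Then the maps $\bD\mapsto\bD^\natural$ induce homeomorphisms
\[
 \oR^{\dR}/\!/\cG\xrightarrow{\ \sim\ }\oM^J\xleftarrow{\ \sim\ }\oR^{\Dol}/\!/\cG .
\]
Their inverses send a pluriharmonic connection to its underlying flat bundle and Higgs bundle.
\end{theorem}
\begin{proof}
Let $\oR$ be either space. Corollary \ref{model} and Proposition \ref{pluri} give a $\cG$-invariant map $\oR\to\oM^J$, restricting to the quotient map on $\oR^J$.

To prove continuity, let $\bD_k\to\bD$ in $\oR$. Given $\delta>0$, choose $g$ with $\eps(g\cdot\bD)<\delta$. By Lemma \ref{cocycle}, $\eps(g\cdot\bD_k)<\delta$ for large $k$. Corollary \ref{model} then gives
\[
 \dist(\bD_k^\natural,\bD^\natural)\le2\sqrt{2\delta}+\|g\cdot\bD_k-g\cdot\bD\|,
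\]
and the last term tends to $0$.

Now let $\phi$ be a continuous $\cG$-invariant map from $\oR$ to a Hausdorff space. For each $\bD$ there are $g_k$ with $g_k\cdot\bD\to\bD^\natural$ in $L^2$ and $\eps(g_k\cdot\bD)\to0=\eps(\bD^\natural)$. Hence $\phi(\bD)=\phi(\bD^\natural)$. On $\oR^J$ the topology is that of $L^2$, so $\phi$ is constant on closures of $\cU$-orbits and descends continuously to $\oM^J$. Thus $\oM^J$ has the universal property of $\oR/\!/\cG$.
\end{proof}

\begin{remark}
If the orbit of $\bD$ contains a pluriharmonic connection, then that connection is the model. For $B=\Mat_N(\Cx)$, the theorem therefore restricts to the correspondence of Corlette and Simpson on semisimple and polystable bundles.

When $X$ is a curve, admissibility can be dropped, and all three spaces can be defined by the distributional equations. Indeed, the system $\bD^2=0$, $\mu(\bD)=0$ is then the same in both cases. The model of an integrable $\bD$ solves it, because integrability passes to $L^2$ limits and $\eps$ is lower semicontinuous. We do not have such a description in higher dimensions.
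\end{remark}

\subsection{Uniform estimates}

When the harmonic metrics are bounded, the excess is not needed in the topology, and the correspondence is Lipschitz uniformly in $B$.

\begin{proposition}\label{lipschitz}
For $\bD_1,\bD_2\in\oR^J$ and $g=ue^s\in\cG$, in either case we have
\[
 \|u\cdot\bD_1-\bD_2\|\le3(1+2\|s\|_\infty)^{1/2}\,\|g\cdot\bD_1-\bD_2\| .
\]
Thus pluriharmonic $L^2$-connections are isomorphic as flat bundles if and only if they are isomorphic as Higgs bundles. On the set of $g\cdot\bD$ with $\bD\in\oR^J$ and $\|\log|g|\|_\infty\le\ell$, the model is Lipschitz for the $L^2$ norm, with constant $3e^{2\ell}(1+4\ell)^{1/2}$.
\end{proposition}
\begin{proof}
We may take $u=1$. Put $\bD=e^s\cdot\bD_1$, $b=\bD_2-\bD$ and $K=1+2\|s\|_\infty$. Since $\mu(\bD_1)=0$, \eqref{geodesic} gives
\[
 q:=\ip{\mu(\bD)}s=2\int_0^1\|e^{-t\sigma}\bD s\|^2dt,\qquad\|\bD-\bD_1\|^2\le q/2 .
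\]
As $(1-e^{-2\sigma})/\sigma\ge(1+|\sigma|)^{-1}$, we also have $\|\bD s\|^2\le Kq$. Since $\mu(\bD_2)=0$, \eqref{weakmu} gives $q\le2\|b\|\sqrt{Kq}+K\|b\|^2$. So $\sqrt q\le(1+\sqrt2)\sqrt K\|b\|$, and the inequality follows.

In particular, either kind of isomorphism implies unitary equivalence. For the last statement, given $g_1\cdot\bD_1$ and $g_2\cdot\bD_2$, apply the inequality to $g_2^{-1}g_1$.
\end{proof}

\begin{proposition}\label{indep}
Let $\bD$ be smooth and integrable, and let $s_\lambda$ be given by Proposition \ref{perturb} with $f=0$, so that it is independent of $\tau$. If $\eps(\bD)<\infty$, then $e^{s_\lambda}$ is minimising as $\lambda\to0$, and
\[
 \kappa(e^{s_\lambda}\cdot\bD)^2\le2C^2\lambda\,\eps(\bD).
\]
Neither the finiteness of $\eps(\bD)$ nor the model $\bD^\natural$ depends on the K\"ahler metric.
\end{proposition}
\begin{proof}
Take $\bD_k=\bD$ and $f_k=0$ in \eqref{variational} and \eqref{rate}. This gives the first assertions, and also $\lambda\|s_\lambda\|^2\to0$.

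Use primes for a second K\"ahler metric, whose norms are equivalent to the first. It satisfies \eqref{ch2}, because $\kappa(e^{s_\lambda}\cdot\bD)\to0$. Writing $s=s_\lambda$, Lemma \ref{curvature} gives $\|\mu'(e^s\cdot\bD)\|=O(\lambda\|s\|)$. By \eqref{geodesic},
\[
 \cM_{\bD}(e^s)=\ip{\mu(e^s\cdot\bD)}s-2\int_0^1t\|e^{t\sigma}\bD s\|^2dt ,
\]
so the integral stays bounded as $\lambda\to0$. The same formula for the second metric then shows that $\cM'_{\bD}(e^s)$ is bounded. For fixed $v\in S$, Lemma \ref{convex} gives
\[
 \cM'_{\bD}(e^v)\ge\cM'_{\bD}(e^s)-O\bigl(\lambda\|s\|(\|s\|+\|v\|)\bigr),
\]
and the error tends to $0$. Hence $\cM'_{\bD}$ is bounded below, and $e^{s_\lambda}$ is minimising for it as well.
\end{proof}

\section{Stability and pluriharmonic metrics}\label{stabsn}

\subsection{Approximate subobjects}

A $C^*$-algebra need not contain non-trivial projections, so subobjects have to be understood asymptotically. In this subsection $\bD$ is smooth, and we write $\mu=\mu(\bD)$ and $\cM=\cM_{\bD}$.

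\begin{definition}
For $f\in S$ with $0\le f\le1$, define the \emph{degree} and \emph{defect} by
\[
 \deg f=\ip\mu f-\|\bD f\|^2,\qquad
 \dft f=\|(1-f)^{1/2}\bD f\|^2+\|(\bD f)f^{1/2}\|^2+\tr(f-f^2).
\]
An \emph{approximate subobject} is a sequence $f_k$ of such elements with $\dft f_k\to0$. It is \emph{proper} if $\tr f_k$ converges to a point of $(0,1)$.

Call $\bD$ \emph{semistable} if $\deg1=0$ and $\limsup\deg f_k\le0$ for all approximate subobjects. Call it \emph{stable} if moreover the inequality is strict for proper ones.
\end{definition}

For faithful $\tau$, the defect vanishes exactly when $f$ is the projection onto a $\bD$-invariant subbundle, and $\deg f$ is then the Chern--Weil expression for its degree. Since $\deg f\le\|\mu\|_\infty$, semistability implies that for each $\eta>0$ there is a constant $K$ with
\begin{equation}\label{ssineq}
 \deg f\le\eta+K\dft f\qquad\text{for all }0\le f\le 1.
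\end{equation}

With $\sigma=[f,-]$, the first two terms of the defect sum to $\ip{(1-\sigma)\bD f}{\bD f}$. For $L>0$, the smooth function $\Psi(-L\sigma)/(L\sigma^2)$ is at most $1$ at $\sigma=1$, so it is at most $1+C_L(1-\sigma)$ on $[-1,1]$ for some $C_L$. Therefore
\begin{equation}\label{upper}
 \cM(e^{-Lf})\le L(-\deg f+C_L\dft f).
\end{equation}
The next lemma goes in the opposite direction. It takes the place of the weak compactness argument in \cite{UY,Sim1}. Fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{lemma}\label{average}
Assume that $\deg1=0$. For each $\eta'>0$ there exists $L_0$ with the following property. For every $s\in S$ there is some $L\in[1,L_0]$ for which the elements $f_t=\chi((t-s)/L)$ satisfy
\[
 \int_{-\infty}^\infty\deg f_t\,dt\ge-\cM(e^s)-\eta'Q(s),\qquad
 \int_{-\infty}^\infty\dft f_t\,dt\le\eta'Q(s)+L .
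\]
The integrands vanish outside $[-\|s\|_\infty,\|s\|_\infty+L]$.
\end{lemma}
\begin{proof}
Outside that interval $f_t$ is $0$ or $1$. The integral of $f_t$ over it differs from $-s$ by a scalar, so $\int\ip\mu{f_t}dt=-\ip\mu s$. Also $\int\tr(f_t-f_t^2)dt\le L$.

Put $\Theta_t=\chi((t-s_l)/L)-\chi((t-s_r)/L)$ and $\sigma=s_l-s_r$. Then $[f_t,-]=\Theta_t$, and $\bD f_t=\sigma^{-1}\Theta_t\bD s$ by \eqref{chain}. By the spectral theorem, it suffices to compare $\int\Theta_t^2dt$ and $\int(1-\Theta_t)\Theta_t^2dt$ with $\Psi(\sigma)$, treating $s_l,s_r$ as real variables. Below, $C$ denotes constants depending only on $\chi$. We use the inequalities
\[
 \Psi(\sigma)\ge|\sigma|-\tfrac12,\qquad C\Psi(\sigma)\ge\min(\sigma^2,|\sigma|),\qquad\Psi(\sigma)\ge\sigma^2\ \text{ for }\sigma\ge0 .
\]

We have $\int|\Theta_t|dt=|\sigma|$ and $|\Theta_t|\le\min(1,C|\sigma|/L)$. Considering $|\sigma|\le\sqrt L$ and $|\sigma|\ge\sqrt L$ separately, we get
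\[
 \int\Theta_t^2\,dt\le\min(|\sigma|,C\sigma^2/L)\le(1+CL^{-1/2})\Psi(\sigma).
\]
This proves the first inequality for all large $L$.

Next, $I_L:=\int(1-\Theta_t)\Theta_t^2dt$ satisfies $0\le I_L\le C\sigma^2/L$. If $\sigma<0$, then $\Theta_t\in\{0,1\}$ outside two intervals of length $L$, so $I_L\le2L$ as well. Summing geometric series gives
\[
 \sum_{j\ge0}I_{2^j}\le C\Psi(\sigma).
\]
For any $N$, some $L=2^j$ with $N\le j\le2N$ therefore has $\ip{\sigma^{-2}I_L\bD s}{\bD s}\le CQ(s)/N$. Take $N$ large and $L_0=2^{2N}$.
\end{proof}

In finite rank, the existence of approximate Hermitian--Einstein metrics on semistable Higgs bundles is due to Li and Zhang \cite{LZ}; see also \cite{NZ}.

\begin{theorem}\label{ssthm}
For $\bD$ smooth and integrable, the following are equivalent:
\begin{enumerate}
\item $\bD$ is semistable;
\item the quantity $\eps_R=-\inf\{\cM(e^s):\|s\|_\infty\le R\}$ is $o(R)$ as $R\to\infty$;
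\item $\inf_{g\in\cG}\kappa(g\cdot\bD)=0$.
\end{enumerate}
In particular, finite excess implies semistability.
\end{theorem}
\begin{proof}
Assume (1). If $\|s\|_\infty\le R$ and $\cM(e^s)\le0$, then $Q(s)\le R\|\mu\|_\infty$. Lemma \ref{average} and \eqref{ssineq} give
\[
 \eps_R\le\eta(2R+L_0)+(K+1)\eta'R\|\mu\|_\infty+KL_0 .
\]
Choosing first $\eta$ and then $\eta'$ small proves (2). Conversely, (2) gives $\deg1=0$ on taking $s=\pm R$, and \eqref{upper} gives $\deg f\le\eps_L/L+C_L\dft f$. This proves (1).

Assume (2), and take $s_\lambda$ from Proposition \ref{perturb} with $f=0$. Lemma \ref{convex} with $s'=0$ gives $\cM(e^{s_\lambda})\le-\lambda\|s_\lambda\|^2$. For $R=\|\mu\|_\infty/\lambda$, we thus have
\[
 \|\mu(e^{s_\lambda}\cdot\bD)\|^2=\lambda^2\|s_\lambda\|^2\le\lambda\eps_R\to0 ,
\]
and Lemma \ref{curvature} gives (3). Finally, Lemma \ref{convex} shows that
\[
 \eps_R\le-\cM(e^s)+\|\mu(e^s\cdot\bD)\|(\|s\|+R)
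\]
for any fixed $s$, so (3) implies (2).
\end{proof}

\subsection{Convergence of metrics}

Let $\mathcal N$ be the finite von Neumann algebra generated by $A^0$ in the GNS representation of $\tr$. The closed densely defined operators affiliated with $\mathcal N$ form a complete topological $*$-algebra for convergence in measure \cite{Nel}.

\begin{definition}
A sequence $g_k\in\cG$ is \emph{projectively tight} if there are scalars $c_k>0$ with $c_kg_k$ and $(c_kg_k)^{-1}$ bounded in measure.

An element $D\in\oR^J$ is \emph{irreducible} if every uniformly bounded sequence $f_k\in S$ with $\|Df_k\|\to0$ satisfies $\|f_k-\tr f_k\|\to0$.
\end{definition}

Projectively tight sequences form a group. A sequence $e^{s_k}$ fails to be projectively tight exactly when, along a subsequence, the spectral distribution of $s_k$ has mass bounded away from $0$ on both sides of an interval whose length tends to infinity.

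Irreducibility depends only on the class in $\oM^J$. It can be tested equally well with $D''$, since $\|Df\|^2=2\|D''f\|^2$ for $f\in S$.

\begin{theorem}\label{stthm}
For $\bD$ in $\oR^{\dR}$ or $\oR^{\Dol}$, the following are equivalent:
\begin{enumerate}
\item every sequence on which $\cM_{\bD}$ is bounded above is projectively tight;
\item $\bD^\natural$ is irreducible;
\item there is an invertible operator $g$ affiliated with $\mathcal N$ such that every minimising sequence $g_k$, after left multiplication by unitaries and positive scalars, has $g_k^{\pm1}\to g^{\pm1}$ in measure and $g_k\cdot\bD$ convergent in $L^2$.
\end{enumerate}
If $\bD$ is smooth and integrable, these hold if and only if $\bD$ is stable.
\end{theorem}

We call $g^*g$ the \emph{pluriharmonic metric} of $\bD$; it is unique up to a positive scalar. By (2), the homeomorphism of Theorem \ref{mainthm} matches the loci where these conditions hold.

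\begin{proof}
(1)$\Rightarrow$(2). Take a minimising sequence with $\bD_k=g_k\cdot\bD\to\bD^\natural$, and uniformly bounded $f_k$ with $\|\bD^\natural f_k\|\to0$. Then $\|\bD_kf_k\|\to0$, so for fixed $T$,
\[
 \cM_{\bD_k}(e^{Tf_k})+\cM_{\bD_k}(e^{-Tf_k})\to0 .
\]
Each term is at least $-\eps(\bD_k)$, so each tends to $0$. Hence $e^{T_kf_k}g_k$ is minimising if $T_k\to\infty$ slowly enough. By (1), both it and $g_k$ are projectively tight, and therefore so is $e^{T_kf_k}$. This forces $\|f_k-\tr f_k\|\to0$.

(2)$\Rightarrow$(3). Let $g_k,g_k'$ be minimising. After multiplying by unitaries and scalars, we may assume that $\bD_k=g_k\cdot\bD\to\bD^\natural$, and that $g_k'=e^{\xi_k}g_k$ with $\xi_k$ of median $0$. Proposition \ref{parallelogram} gives
\[
 \|\sigma^{-1}(e^\sigma-1)\bD_k\xi_k\|=\|g_k'\cdot\bD-g_k\cdot\bD\|\to0 .
\]
Since $|\tanh a-\tanh b|\le C|e^{a-b}-1|$, \eqref{chain} shows that $\|\bD_k\tanh\xi_k\|\to0$, and so $\|\bD^\natural\tanh\xi_k\|\to0$. By irreducibility and the choice of median, $\xi_k\to0$ in measure.

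This holds for all pairs of minimising sequences. We can therefore choose one of the form $g_{k+1}=e^{\xi_k}g_k$, with $\eps(g_k\cdot\bD)\le4^{-k}$ and $|\xi_k|\le2^{-k}$ off a spectral projection of trace at most $2^{-k}$. Then $g_k\cdot\bD$ is Cauchy by Proposition \ref{parallelogram}. Each product $e^{\xi_m}\cdots e^{\xi_k}$ is within $O(2^{-k})$ of $1$ in norm, up to an operator whose support has trace $O(2^{-k})$, and the same holds for its inverse. So $g_k^{\pm1}$ converge in measure, to limits $g^{\pm1}$. The previous paragraph now gives (3) for every other minimising sequence.

(3)$\Rightarrow$(1). Let $g_k$ be minimising, hence projectively tight. Suppose that $\cM_{\bD}(g_k')$ is bounded above but $g_k'=u_ke^{\xi_k}g_k$ is not projectively tight. Then there are positive $t_k\to0$ with $e^{t_k\xi_k}$ not projectively tight. By convexity $e^{t_k\xi_k}g_k$ is minimising, which contradicts (3).

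Now let $\bD$ be smooth and integrable, hence semistable by Theorem \ref{ssthm}. If it is not stable, there is a proper approximate subobject with $\deg f_k\to0$. By \eqref{upper}, $\cM(e^{-L_kf_k})$ is bounded above if $L_k\to\infty$ slowly enough. The spectral distribution of $f_k$ concentrates at both $0$ and $1$, so (1) fails.

Conversely, suppose that $\bD$ is stable and (1) fails. Adding a scalar to $s$ does not change $\cM(e^s)$. So there are constants $\delta,C_1>0$ and, for arbitrarily large $R$, an element $s$ with $\cM(e^s)\le C_1$ and spectral mass at least $\delta$ on each side of $[-R,R]$.

Choose a smooth $\phi$ with $0\le\phi'\le1$ and $|\phi|\le2R$, equal to the identity on $[-R,R]$. As $\Psi$ is convex and vanishes at $0$, it is superadditive on each half-line. Thus \eqref{chain} gives
\[
 \cM(e^{\phi(s)})\le\cM(e^s)-\cM(e^{s-\phi(s)})\le C_2:=C_1+\eps(\bD),
\]
and hence $Q(\phi(s))\le C_2+2R\|\mu\|_\infty$.

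By stability there are $c,K>0$ with $\deg f\le-c+K\dft f$ whenever $\delta\le\tr f\le1-\delta$. Enlarge $K$ so that \eqref{ssineq} holds with $\eta=c/4$. Apply Lemma \ref{average} to $\phi(s)$, noting that $\delta\le\tr f_t\le1-\delta$ for $t\in[-R+L,R]$. We obtain
\[
 -C_2\le-c(2R-L)+\tfrac c4(4R+L)+(K+1)\eta'(C_2+2R\|\mu\|_\infty)+KL .
\]
If $\eta'$ is chosen with $2(K+1)\eta'\|\mu\|_\infty<c$, this is false for large $R$.
\end{proof}

\begin{remark}
For a smooth Higgs bundle of degree $0$, a uniform form of stability implies finite excess, and hence the existence of a pluriharmonic metric. Suppose that
\[
 \deg f\le K\dft f-c\,(\tr f)(1-\tr f)
\]
for some $c,K>0$ and all $0\le f\le1$. In Lemma \ref{average}, let $m$ be a median of the distribution function $t\mapsto\tr f_t$, and put $a=\tr|s-m|$. Then $\int(\tr f_t)(1-\tr f_t)dt\ge(a-L)/2$ and $Q(s)\le\cM(e^s)+a\|\mu\|_\infty$. Taking $2(K+1)\eta'\|\mu\|_\infty\le c$ in the lemma bounds $\cM$ from below.
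\end{remark}

On the de Rham side, there is a criterion involving only the monodromy. Write $|b|_\tau=\tau(b^*b)^{1/2}$.

\begin{corollary}\label{corlette}
Let $\rho\colon\pi_1(X,x)\to B^\times$ be a representation. Suppose that there is no sequence $0\le p_k\le1$ in $B$ with $\tau(p_k)$ converging in $(0,1)$, with $\tau(p_k-p_k^2)\to0$, and with $|(1-p_k)\rho(\gamma)p_k|_\tau\to0$ for all $\gamma$. Then the associated flat bundle is stable, so it has a pluriharmonic metric.
\end{corollary}
\begin{proof}
Choose $P$ so that $\rho$ is the monodromy in a unitary frame at $x$. Let $f=f_k$ be a proper approximate subobject. Then $(1-f)Df$ and $(Df)f$ tend to $0$ in $L^2$, and hence so does $d\tau(f)$. By the Poincar\'e inequality, the function
\[
 e=|(1-f)Df|_\tau+\tau(f-f^2)+|\tau(f)-\tr f|
\]
tends to $0$ in $L^1(X)$.

Fix loops representing a finite symmetric generating set. Move them in a finite-dimensional family of diffeomorphisms near the identity, chosen so that evaluation at each point is a submersion. Fubini's theorem gives basepoints $y_k\to x$ with $e(y_k)\to0$, and loops at $y_k$ along which $\int e\to0$.

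Along such a loop, use a $d^+$-parallel frame, let $\Pi_t$ be parallel transport for $D$, and set $w=(1-f)\Pi_tf(y_k)$. Then $\dot w=-\vartheta w-(Df)\Pi_tf(y_k)$, with forms evaluated on the velocity. Hence $\frac d{dt}|w|_\tau^2\le C|w|_\tau^2+Ce$. By Gronwall's inequality $|w|_\tau\to0$, so $p_k=f_k(y_k)$ is a sequence of the excluded kind. Thus there are no proper approximate subobjects.
\end{proof}

\section{Limits of the correspondence}\label{exsn}

\subsection{Framed functors in rank $2$}

The first example rests on the discontinuity of functional calculus for diagonalisable matrices, studied by Niemiec \cite{Nie}.

\begin{example}
Suppose that $\phi\colon\pi_1(X,x)\to\Z$ is a homomorphism with $\phi(\gamma)=1$ for some $\gamma$. For $z\in\Cx^*$, the character $z^\phi$ is pluriharmonic, so it gives a $*$-homomorphism $\chi_z\colon E^J_{X,x}\to\Cx$. Put $z_k=1+k^{-2}$ and
\[
 T_k=\begin{pmatrix}\chi_1&k(\chi_{z_k}-\chi_1)\\0&\chi_{z_k}\end{pmatrix}\colon E^J_{X,x}\to\Mat_2(\Cx).
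\]
This is conjugate to $\chi_1\oplus\chi_{z_k}$. The underlying representations $\rho_k$ are semisimple, and converge to the trivial one. But for $e=((\gamma-1)^*(\gamma-1))^{1/8}$, the upper right entry of $T_k(e)$ is $k^{1/2}$.

So the bijection of \cite[Theorem 3.6]{Pri} is not a homeomorphism. Moreover, $(\rho_k)_k$ is a representation in the $2$-normal algebra of convergent sequences in $\Mat_2(\Cx)$, semisimple at every point, which extends to no continuous homomorphism on $E^J_{X,x}$. This contradicts \cite[Corollary 3.11]{Pri}.
\end{example}

\subsection{Coverings of curves}

Let $X$ be a curve of genus at least $2$, and rescale its metric to have curvature $-1$. For a covering $Y\to X$, the $\ell^2$-spaces of the fibres carry a unitary flat connection $\nabla$. For the universal covering we take $B$ to be all bounded operators on a fibre. For a disjoint union of finite coverings $Y_k$ of degree $N_k$, we take $B=\prod_k\Mat_{N_k}(\Cx)$, with $\tau$ a strictly positive convex combination of the normalised traces.

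A closed real $1$-form $\alpha$ on $Y$, bounded with all its derivatives, acts diagonally. It gives a smooth flat connection $\nabla+\alpha$ with $\vartheta=\alpha$, which is pluriharmonic if and only if $\alpha$ is harmonic.

\begin{example}[A trace is needed]
Let $Y$ be the unit disc, and $v=\re z$. Then $\nabla$ and $\nabla+dv=e^{-v}\cdot\nabla$ are pluriharmonic, and isomorphic as flat bundles. Their Higgs fields are $0$ and $\pd v\ne0$, so the flat bundle does not determine the Higgs bundle. The same failure occurs for every von Neumann algebra which is not finite, since some central summand then contains a unital copy of the bounded operators on $\ell^2$.
\end{example}

\begin{example}[No asymptotic solutions in operator norm]
By residual finiteness, choose $Y_k$ with injectivity radius greater than $2k$. On a ball of radius $2k$, let $b$ be a Busemann function vanishing at the centre, so $-d^*db=1$. Cutting off at scale $k$ gives functions $v_k$ on $Y_k$, equal to $b$ on the ball of radius $k$, with $dv_k$ and its derivatives uniformly bounded. Set $D=\nabla+(dv_k)_k$. Each component of $D$ is isomorphic to a unitary local system. We claim that $\|\mu(g\cdot D)\|_\infty>1$ for all $g\in\cG$.

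A non-zero local flat section $z$ of any connection of finite rank satisfies
\[
 -d^*d\log|z|=-\frac{(\mu z,z)}{2|z|^2}+2\sum_a\Bigl(\frac{|\vartheta_az|^2}{|z|^2}-\frac{(\vartheta_az,z)^2}{|z|^4}\Bigr)\ge-\tfrac12\|\mu\|_\infty .
\]
For $g\cdot D$, take $z=ge^{-v_k}\delta_y$, where $\delta_y$ is the basis vector at $y\in Y_k$. Then $w=\log|z|+v_k$ is bounded independently of $k$. If $\|\mu(g\cdot D)\|_\infty\le1$, then $w-b/2$ is subharmonic on the ball of radius $k$. This is impossible for large $k$, since $b$ has mean $2\log\cosh(k/2)$ on the boundary.

Thus no family of metrics on this bundle, whether or not it comes from the heat equation, is asymptotically harmonic in operator norm. Proposition \ref{indep} is the tracial substitute.
\end{example}

\begin{example}[Models can be unbounded]
Choose two disjoint annuli in $X$ with connected complement. Collapsing the complement gives a map from $X$ to a bouquet of two circles. A finite covering graph $G_k$ of the bouquet pulls back to a covering $Y_k$, with one annulus for each edge. Each real $1$-cochain $c$ on $G_k$ gives a closed form $\beta(c)$ on $Y_k$, by placing $c_e$ times a fixed bump form of transverse integral $1$ on the annulus $e$. Coboundaries give exact forms. Write $\mathcal H$ for harmonic projection on $Y_k$.

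Choose $G_k$ of girth greater than $k$. It has twice as many edges as vertices, so for some edge $e$ the indicator $1_e$ has squared $\ell^2$-distance at least $1/2$ from the coboundaries. Integrating $\mathcal H\beta(1_e)$ along lifts of two fixed loops crossing the annuli gives a cochain cohomologous to $1_e$. Interior estimates for harmonic forms then give constants $c,C>0$, independent of $k$, with
\[
 c\le\int_{Y_k}|\mathcal H\beta(1_e)|^2=\int_{Y_k}(\mathcal H\beta(1_e),\beta(1_e))\le C\|\mathcal H\beta(1_e)\|_\infty .
\]

Let $\phi$ be the distance in $G_k\setminus e$ from the source of $e$, truncated at $k$. The cochain $k1_e-d\phi$ is bounded by $1$. So the forms $\alpha_k=\beta(k1_e-d\phi)$ define a smooth flat connection $D=\nabla+(\alpha_k)_k$, while $\|\mathcal H\alpha_k\|_\infty\ge ck/C$.

Making the first $m$ components harmonic gives a minimising sequence, whence $D^\natural=\nabla+(\mathcal H\alpha_k)_k$. Its Higgs field is unbounded, and so is that of any connection at distance $0$ from it. The $L^2$-completion is therefore unavoidable.
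\end{example}

\subsection{The role of the excess}

\begin{example}[The excess is needed in the topology]
Let $B$ be the hyperfinite $\mathrm{II}_1$ factor, and $\beta\ne0$ a real harmonic $1$-form on $X$. Let $J_k\in\Mat_{2^k}(\Cx)\subset B$ be the nilpotent shift given by adding $1$ to a $k$-digit binary numeral. Then $J_k$ converges in $L^2$ to the odometer unitary $U$, and $\re U\ne0$.

Constant gauge transformations make $J_k$ arbitrarily small, so the flat connection $d+J_k\beta$ has model $d$. The limit $d+U\beta$ is pluriharmonic with non-zero Higgs field. Hence the model is not continuous for the $L^2$ norm alone.
\end{example}

\begin{example}[Semistability does not imply finite excess]
Let $X$ be a curve of genus at least $3$, and $L=\mathcal O(y)$ for a point $y$. On $E_k=L^{\oplus k}\oplus(L^{-1})^{\oplus k}$, let $\theta$ map each summand to the next, using fixed non-zero sections of $\Omega^1_X$ and $\Omega_X^1\otimes L^{-2}$. The proper invariant subbundles are the tails of this chain, so $E_k$ is stable of degree $0$.

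Its harmonic metric exists and is diagonal, by \cite{Sim1}. Integrating $\mu=0$ over the first $j$ summands shows that the $j$th component of $\theta$ has squared norm $2\pi\min(j,2k-j)$. For the normalised trace, we thus have $\|\theta\|^2=\pi k$.

Before the metrics are changed, the $E_k$ form a smooth Higgs bundle over $\prod_k\Mat_{2k}(\Cx)$. Give the factors weights proportional to $k^{-2}$. Making the first $m$ components harmonic shows that $\inf\kappa=0$, so this bundle is semistable by Theorem \ref{ssthm}. If its excess were finite, the components of its model would be models of the $E_k$. Then $\|\theta\|^2$ would be a positive multiple of $\sum k^{-1}$, which is absurd.
\end{example}

\end{document}
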